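\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\title{Maximising the number of induced copies of a regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $d\ge3$, we determine the inducibility of every sufficiently large connected $d$-regular graph with $k$ vertices and girth at least $21\log\log k$. It equals $k!/(k^k-k)$, the least possible value, and the iterated blow-up is the unique extremal graph of its order. Thus the conjecture of Pippenger and Golumbic from 1975, recently proved for long cycles, extends to every degree. The result also applies to almost all $d$-regular graphs, and comes with a stability theorem.
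\end{abstract}

\section{Introduction}

Which graphs contain the most induced copies of a given sparse graph? Let $H$ be a graph on $k$ vertices, and let $c(H,G)$ be the number of subsets of $V(G)$ that induce a copy of $H$. The \emph{inducibility} of $H$ is the limit, as $n\to\infty$, of the maximum of $c(H,G)/\binom nk$ over $n$-vertex graphs $G$.

A \emph{blow-up} of $H$ is a graph whose vertices are partitioned into nonempty \emph{clusters} $V_i$ ($i\in V(H)$), with all edges between $V_i$ and $V_j$ when $ij\in E(H)$ and none otherwise. Edges inside clusters are arbitrary. Let $H^{(0)}$ be a single vertex, and let $H^{(t)}$ be the blow-up of $H$ in which each cluster induces $H^{(t-1)}$. This graph has $n=k^t$ vertices and $(n^k-n)/(k^k-k)$ induced copies of $H$ that meet each cluster of some level once. Hence every $k$-vertex graph has inducibility at least $k!/(k^k-k)$. This bound is due to Pippenger and Golumbic, who expected it to be sharp for cycles.

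\begin{conj}\cite{pg}\label{pg}
If $k\ge5$ then $C_k$ has inducibility $k!/(k^k-k)$.
\end{conj}

The case $k=5$ was settled by Balogh, Hu, Lidick\'y and Pfender \cite{bhlp}. Following general bounds of Hefetz and Tyomkyn \cite{ht} and of Kr\'al', Norin and Volec \cite{knv}, two recent preprints \cite{long1,long2} prove the conjecture for all sufficiently large $k$; the second also treats long paths. Blow-ups remain extremal when the length is unrestricted: Morrison and Scott \cite{ms} showed that for large $n$ the most induced cycles, $\Theta(3^{n/3})$, occur in a blow-up of a cycle. They asked whether blow-ups are also extremal for cycles whose length grows with $n$, and for subdivisions of graphs that branch.

The bound of Pippenger and Golumbic is also attained by random graphs (Fox, Huang and Lee \cite{fhl}; see also Yuster \cite{yus}), by random Cayley graphs of abelian groups \cite{fsw}, and by large Paley graphs of prime order \cite{kw}. Those proofs use a small set of vertices whose adjacencies identify all the others, and a graph of bounded degree has no such set. The bounds for cycles rest on exploring a copy one vertex at a time, which loses a constant factor whenever the exploration branches. We know of no earlier infinite family of connected graphs of bounded degree, other than paths and cycles, whose inducibility has been determined.

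A long cycle is a connected $2$-regular graph of large girth. Here we show that the same answer holds in every degree, without any assumption of symmetry, randomness or expansion. Call a $k$-vertex graph \emph{treelike} if every ball of radius $\lceil10\log\log k\rceil$ induces a subgraph with at most one cycle (logarithms are natural). Our main theorem reads as follows.

\begin{thm}\label{main}
For every $d\ge3$ there exists $k_0$ with the following property. Let $H$ be a connected, $d$-regular, treelike graph on $k\ge k_0$ vertices. Then every graph $G$ on $n\ge1$ vertices satisfies
$$c(H,G)\le\frac{n^k-n}{k^k-k},$$
with equality if and only if $G$ is isomorphic to $H^{(t)}$ for some $t$.
\end{thm}

Taking the case $d=2$ from \cite{long1,long2}, we obtain a statement for all degrees.

\begin{cor}\label{girth}
Fix $d\ge2$. For sufficiently large $k$, every connected $d$-regular graph with $k$ vertices and girth at least $21\log\log k$ has inducibility $k!/(k^k-k)$.
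\end{cor}

This covers every family of logarithmic girth, such as the explicit cubic Ramanujan graphs of Morgenstern \cite{mor}. For fixed $d\ge3$, a random $d$-regular graph is connected with high probability \cite{wor}, and with high probability each of its balls of radius $\lfloor\frac15\log_{d-1}k\rfloor$ contains at most one cycle \cite[Lemma 2.1]{ls}. So we also have the following.

\begin{cor}
For every $d\ge3$, almost all $d$-regular graphs on $k$ vertices have inducibility $k!/(k^k-k)$.
\end{cor}

We derive Theorem \ref{main} from a stability result.

\begin{thm}\label{stab}
Let $H$ be as in Theorem \ref{main}, and let $G$ be an $n$-vertex graph with $c(H,G)\ge(n/k)^k$. Then, by changing fewer than $k^{-40}(n/k)^2$ adjacencies, we can turn $G$ into a blow-up of $H$ whose cluster sizes differ from $n/k$ by less than $k^{-20}(n/k)$.
\end{thm}

In particular, if $n=qk$ for an integer $q<k$, then the extremal graphs are exactly the blow-ups with clusters of size $q$. For $q=3$ the maximum is $3^{n/3}$, as for cycles.

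Neither regularity nor local sparsity can simply be dropped. If $H$ is obtained by deleting a vertex from a vertex-transitive graph, then blow-ups of the larger graph do better by a factor of about $k/e$ (see \cite{exoo,fsw}). The $4$-regular graph obtained by doubling each vertex of $C_{k/2}$ has inducibility at least $2^{k/2}k!/k^k$.

In Section \ref{sec:weights} we pass to weighted graphs, deal with weightings that are close to a blow-up, and state a theorem about locally optimal weightings (Theorem \ref{local}). That theorem is the heart of the paper and is proved in Section \ref{sec:local}. As in \cite{pg,ms,knv}, we reveal a copy vertex by vertex, and as in \cite{knv} we bound how often each vertex of $G$ is available. The new idea is to reveal the copy along random ears, traced by non-backtracking walks, so that branching costs almost nothing. Theorems \ref{main} and \ref{stab} are deduced in Section \ref{sec:main}, and Section \ref{sec:end} contains some open problems.

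\section{Weighted copies and blow-ups}\label{sec:weights}

From now on $d\ge3$ is fixed, $H$ is as in Theorem \ref{main}, and $g:=\lceil10\log\log k\rceil$. Asymptotic notation refers to $k\to\infty$. It is uniform over all the graphs involved, but may depend on $d$. We begin with two properties of $H$.

In a graph with at most one cycle, two vertices are joined by at most two non-backtracking walks of any given length. So the same holds in $H$ for lengths up to $g$.

\begin{lem}\label{large}
Every subgraph of $H$ with average degree at least $2.3$ has a component with more than $\log^2k+1$ vertices.
\end{lem}

\begin{proof}
Repeatedly deleting vertices of degree at most one does not lower the average degree. Alon, Hoory and Linial \cite{ahl} showed that a graph with $s$ vertices, minimum degree at least two and average degree $\bar d$ has at least $s\bar d(\bar d-1)^{g-1}$ non-backtracking walks of length $g$. So some vertex starts at least $2.3\cdot1.3^{g-1}$ such walks, and they have at least $1.3^{g-1}>\log^2k+1$ different ends.
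\end{proof}

A vertex $y\notin W$ \emph{splits} $W$ if it has both a neighbour and a non-neighbour in $W$.

\begin{lem}\label{split}
Let $W\subseteq V(H)$ with $|W|\ge2$. If at most one vertex splits $W$, then $|W|\ge\log^2k$. If no vertex splits $W$, then $W=V(H)$.
\end{lem}

\begin{proof}
Suppose that some $x\notin W$ is adjacent to all of $W$. The edges meeting $W$ form a connected graph within distance two of $x$. Its cycle rank is $e(W)+\sum_y(e(y,W)-1)$, where $y$ ranges over the neighbours of $W$ outside $W\cup\{x\}$. We have $2e(W)+\sum_ye(y,W)=(d-1)|W|\ge4$, and $e(y,W)\ge2$ for all but at most one $y$. So the cycle rank is at least $3/2$, which is impossible.

Hence $W$ has no outside neighbour except a splitting vertex $u$. If there is no such vertex, then $W=V(H)$ by connectivity. Otherwise $|W|\ge3$ and $H[W\cup\{u\}]$ has average degree at least $2.5$, so Lemma \ref{large} applies.
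\end{proof}

Fix a graph $G$ with vertex set $V$ and $c(H,G)>0$. A \emph{copy} is a set $X\subseteq V$ with $G[X]\cong H$. A \emph{weighting} is a function $\mu:V\to[0,\infty)$ with sum $k$. For $U\subseteq V$, the \emph{mass} of $U$ is $\mu(U):=\sum_{u\in U}\mu(u)$, and we write $\mu^U:=\prod_{u\in U}\mu(u)$. The \emph{weight} of a family of sets is the sum of $\mu^U$ over its members. Let $\lambda(\mu)$ be the weight of the family of all copies, and let $\lambda^*:=\max_\mu\lambda(\mu)$. Note that $\lambda^*\ge1$. For $S\subseteq V$ define
$$D(S):=\frac1{\lambda^*}\sum_{X\supseteq S}\mu^{X\setminus S},$$
where the sum is over copies. We write $D(u)$ and $D(u,v)$ when $S$ has one or two elements, with the convention $D(u,u):=0$.

\begin{lem}\label{spread}
For any weighting and any $S,U\subseteq V$, the copies $X$ with $(X\setminus S)\cap U=\emptyset$ contribute at most $e^{|S|-\mu(U)}$ to $D(S)$.
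\end{lem}

\begin{proof}
Change $\mu$ to $1$ on $S$ and to $0$ on $U\setminus S$. The total mass is now at most $k+|S|-\mu(U)$. By homogeneity, the copies have weight at most $\lambda^*(1+(|S|-\mu(U))/k)^k\le\lambda^*e^{|S|-\mu(U)}$.
\end{proof}

We will often use two consequences, for sets $S$ of bounded size. First, if $\mathcal F$ is a family of sets of bounded size, then the copies for which $X\setminus S$ contains a member of $\mathcal F$ contribute $O(\text{weight of }\mathcal F)$ to $D(S)$. Second,
\begin{equation}\label{moments}
\frac1{\lambda^*}\sum_{X\supseteq S}\mu^{X\setminus S}\binom{|(X\setminus S)\cap W|}{t}\le e^{|S|}\frac{(e\mu(W))^t}{t!}.
\end{equation}
So if $\mu(W)=O(1)$, then $|X\cap W|$ has bounded moments, and the copies with at least $\log^2k$ vertices in $W$ contribute $k^{-\omega(1)}$.

Given a partition $(V_i)_{i\in V(H)}$ of $V$, call a pair of vertices in different parts \emph{wrong} if its adjacency differs from that of the corresponding pair in $H$. Put $v_i:=\mu(V_i)$ and $\sigma:=\sum_i(v_i-1)^2$, and let $\beta$ be the weight of the wrong pairs. Let $\Delta(\mu)$ be the minimum of $\beta+\sigma$ over all partitions; this is a continuous function of $\mu$. Let $\lambda_i$ be the weight of the copies inside $V_i$. When $\sigma\le k^{-40}$ we have
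\begin{equation}\label{taylor}
\prod_iv_i\le1-\sigma/4,\qquad\sum_iv_i^k\le k+k^2\sigma,\qquad\sum_i\lambda_i\le k(2/k)^k\lambda^*.
\end{equation}

\begin{lem}\label{near}
Suppose that $\Delta(\mu)\le k^{-40}$ and $\lambda(\mu)\ge\lambda^*/2$. Then a partition attaining $\Delta(\mu)$ satisfies
$$\lambda(\mu)\le\prod_iv_i+\sum_i\lambda_i-k^{-5}\beta.$$
\end{lem}

\begin{proof}
Ignore vertices of mass zero. Let $J$ be the set of vertices whose wrong partners have mass at least $1/k$, so that $\mu(J)\le2k\beta$. Let $\beta_0$ be the weight of the wrong pairs that avoid $J$, so that $\beta\le\beta_0+k\mu(J)$. The unions of two such pairs have weight $O(\beta_0/k)$. We divide the copies into three classes.

The first class consists of the copies that avoid $J$ and contain no wrong pair. By Lemma \ref{split}, each lies inside one part or meets every part once. By inclusion--exclusion their weight is at most
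$$\sum_i\lambda_i+\prod_i\mu(V_i\setminus J)-\frac{\beta_0}2\le\sum_i\lambda_i+\prod_iv_i-(1-k^{-18})\mu(J)-\frac{\beta_0}2.$$

The second class consists of the copies $X$ with a vertex $u\in J$ such that $X-u$ avoids $J$, contains no wrong pair, and meets every part once except for one part $V_j$. As $H$ is regular, $u$ is then adjacent to exactly those vertices of $X-u$ whose parts are neighbours of $j$. Fix $u\in J$, choose a vertex from each $V_i\setminus J$ independently with probability proportional to $\mu$, and let $\xi\in\{0,1\}^{V(H)}$ record which are adjacent to $u$. Let
\begin{equation}\label{Ej}
E_j:=\{\xi:\ \text{for all }i\ne j,\ \xi_i=1\text{ if and only if $i$ is adjacent to $j$}\}.
\end{equation}
Moving $u$ to $V_j$ increases $\sigma$ by at most $5k^{-20}\mu(u)$. So, by minimality, the wrong partners of $u$ would still have mass at least $1/k-5k^{-20}$. Hence $\PP(E_j)\le1-1/(2k^2)$ for every $j$. By Lemma \ref{split}, vectors in different sets $E_j$ differ in at least two coordinates. Pass from $\xi$ to an independent copy $\xi'$ one coordinate at a time. Unless $\xi$ and $\xi'$ lie in the same $E_j$, one of the $k+1$ vectors that we meet lies in no $E_j$. Thus $\PP(\bigcup_jE_j)\le1-1/(3k^3)$, and the second class has weight at most $(1-1/(4k^3))\mu(J)$.

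We claim that every other copy $X$ contains one of the following:
\begin{itemize}
\item two vertices of $J$, or a vertex of $J$ and a wrong pair avoiding $J$;
\item two wrong pairs avoiding $J$;
\item a vertex of $J$ or a wrong pair avoiding $J$, and at least $\log^2k$ vertices of one part.
\end{itemize}
If not, there is a vertex $u$ such that $X-u$ avoids $J$ and contains no wrong pair. By Lemma \ref{split}, $X-u$ meets every part once except for some $V_j$. Then $X$ is in the second class if $u\in J$, is in the first if $u\in V_j\setminus J$, and otherwise has two wrong pairs at $u$. This proves the claim. So the third class has weight $O(\lambda^*)(\beta_0/k+k^{-10}\mu(J))$.

Adding the three bounds and using \eqref{taylor} gives $\lambda^*/2\le1+o(\lambda^*)$, so $\lambda^*=O(1)$. The sum of the three bounds is therefore at most $\prod_iv_i+\sum_i\lambda_i-\beta_0/3-\mu(J)/(5k^3)$, as required.
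\end{proof}

It remains to show that every nearly optimal weighting is close to a blow-up. To suppress the structure inside the clusters, we give a small reward for concentrating the mass. Put $\eta:=k^{-50}$ and
$$\Lambda(\mu):=\frac{\lambda(\mu)}{\lambda^*}+\eta\sum_{u\in V}\mu(u)^2.$$

\begin{thm}\label{local}
Let $\mu$ be a local maximum of $\Lambda$ with $\lambda(\mu)\ge(1-k^{-47})\lambda^*$. Then $\mu$ is supported on a single copy, whose vertices have mass $1+O(k^{-47})$.
\end{thm}

\section{Proof of Theorem \ref{local}}\label{sec:local}

Fix such a weighting $\mu$, and delete from $G$ all vertices of mass zero (keeping the value of $\lambda^*$). The plan is as follows. We set aside a set $K$ of vertices that lie in essentially every copy, and suppose that $|K|<k$. By exploring the rest of a random copy, we show that almost every vertex outside $K$ can replace one of its vertices. Local optimality then turns this approximate structure into an exact one, and produces more vertices that ought to lie in $K$.

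\subsection{The core of a copy}

We first record the optimality conditions. These are variants of the usual conditions for hypergraph Lagrangians (see \cite{fr}).

\begin{lem}\label{opt}
\begin{itemize}
\item[(i)] $D(u)=1+O(k^{-47})$ for every $u\in V$.
\item[(ii)] $D(u,v)\ge2\eta$ for all distinct $u,v\in V$.
\item[(iii)] $\sqrt{D(u,v)}$ is a metric on $V$.
\item[(iv)] $\mu(N(u))=O(1)$ for every $u\in V$.
\end{itemize}
\end{lem}

\begin{proof}
The derivative $D(u)+2\eta\mu(u)$ does not depend on $u$, and $\sum_u\mu(u)D(u)=k\lambda(\mu)/\lambda^*$. This gives (i). If $\sum_uh_u=0$, then the second derivative in direction $h$ satisfies
$$\sum_{u,v}D(u,v)h_uh_v+2\eta\sum_uh_u^2\le0.$$
Taking $h=(1,-1)$ on $(u,v)$ gives (ii). Taking $h=(-1,s,1-s)$ on $(u,v,y)$ gives $D(v,y)\le D(u,v)/(1-s)+D(u,y)/s$ for $0<s<1$, and optimising $s$ gives (iii). A copy containing $u$ has exactly $d$ vertices in $N(u)$. So Lemma \ref{spread} gives $D(u)\le\mu(N(u))^de^{d+1-\mu(N(u))}$, which implies (iv).
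\end{proof}

A \emph{block} is a set $B$ of mass at least $\frac12\log^2k$ such that every copy meeting $B$ contains $B$. A copy is \emph{typical} if it contains every block. Maximal blocks are disjoint, so there are at most $k$ of them. By Lemma \ref{spread}, the atypical copies contribute less than $\eta$ to $D(S)$ whenever $|S|\le2$. In particular, every two vertices lie in a common typical copy.

Let $K$ be the intersection of all typical copies, and let $m:=k-|K|$. A copy is typical if and only if it contains $K$. For $a\in K$ we have $\mu(a)D(a)=1+O(k^{-47})$, and so $\mu(a)=1+O(k^{-47})$. If $m=0$ then $V=K$ and Theorem \ref{local} holds. \emph{For the rest of the section we assume that $m>0$, and seek a contradiction.}

For $a\in K$ put $r(a):=d-|N(a)\cap K|$, and for $u\notin K$ put $r(u):=d$. We cannot have $r(a)=1$. Indeed, every typical copy would then have exactly one vertex in $N(a)\setminus K$, so this set would be a single vertex lying in every typical copy. Let $A:=\{a\in K:r(a)\ge2\}$. Vertices of $K\setminus A$ have no neighbours outside $K$.

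\begin{defn}
Let $X$ be a typical copy. Its \emph{core} $F$ is the graph formed by the edges of $G[X]$ that are not contained in $K$. For $w\notin K$, write $T(w):=N(w)\cap X$. We call $w\notin K$ a \emph{twin} of $x\in X\setminus K$ if $T(w)\setminus\{x\}=T(x)$. We call $w$ a \emph{twin} if it is a twin of some such $x$.
\end{defn}

The core has vertex set $(X\setminus K)\cup A$, and each of its vertices $x$ has degree $r(x)$. So $|F|=m+|A|=\Theta(m)$. Every edge of $F$ has an end of degree $d$, so every component has average degree at least $2.4$, and hence more than $\log^2k$ vertices. Note that $T(w)\subseteq V(F)$, and that $|T(w)\cap K|\le d$ since $w$ lies in some typical copy. By Lemma \ref{split}, $w$ is a twin of at most one vertex; if $w\in X$, that vertex is $w$.

From now on $X$ is a random typical copy, chosen with probability proportional to $\mu^X$. Our first aim is the following.

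\begin{prop}\label{twins}
We have $\E\sum_w\mu(w)(1+|T(w)|)=o(m)$, where the sum is over the vertices $w\notin K$ that are not twins.
\end{prop}

\subsection{Exploring the core by ears}

Fix a small constant $\eps>0$. The exploration starts from a small set with the following properties.

\begin{lem}\label{start}
There is a constant $L=L(d,\eps)$ such that every core $F$ has a set $S_0$ of at most $\eps|F|$ vertices for which:
\begin{itemize}
\item[(i)] $S_0$ meets each component of $F$ in a nonempty connected set;
\item[(ii)] for $x\in V(F)\setminus S_0$, the ball of radius $3dL$ about $x$ in $G[X]$ induces a tree;
\item[(iii)] a non-backtracking random walk on $F$, started along any edge, arrives in $S_0$ in one of its first $L/3$ steps with probability at least $1-\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an even constant $R$ such that $p:=2^{1-R/2}$ satisfies $4p(4R+1)\le\eps$. Each vertex of $F$ starts at least $2^{R/2}$ non-backtracking walks of length $R$, so each ball of radius $R$ in $F$ has at least $1/p$ vertices. Hence a maximal set $Q$ of vertices at mutual distance more than $2R$ in $F$ has size at most $p|F|$.

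Call a vertex of $F$ \emph{exceptional} if its ball in (ii) contains a cycle. Two exceptional vertices within distance $g/2$ in $G[X]$ see the same cycle, and so are within distance $6dL$. Every ball of radius $g/4$ in $F$ has at least $g/4$ vertices. Thus, for any constant $L$, only $o(|F|)$ vertices are exceptional. Add them to $Q$.

Next add each vertex independently with probability $p$. A walk of length $L/3$ that avoids the exceptional vertices is a path. By Markov's inequality, (iii) fails for a given directed edge with probability at most $(1-p)^{\lfloor L/3\rfloor}/\eps$. Add the head of every edge for which it fails. If $L$ is large, then for some outcome the resulting set $Q'$ has at most $4p|F|$ vertices. Every vertex is within distance $2R$ of $Q'$, so we can achieve (i) by adding at most $4R|Q'|$ further vertices.
\end{proof}

For each typical copy $X$, fix such a set $S_0$ and an isomorphism from $G[X]$ to $H$. The image of a vertex is its \emph{label}. Let $S_0\subseteq S\subseteq V(F)$. An \emph{ear} is a directed path $P=x_0x_1\ldots x_\ell$ in $F$, with $2\le\ell\le L$, whose ends lie in $S$ and whose inner vertices do not. The \emph{rate} of a directed path $P$ is
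$$\rho(P):=\prod_{0<t<\ell}\frac1{r(x_t)-1}.$$
An ear and its reverse have the same rate. Let $Q$ be a directed path that is not contained in $S$ and has no inner vertex in $S$. Extend $Q$ at both ends by independent non-backtracking random walks, stopping on arrival in $S$. This produces each ear $P\supseteq Q$ with probability $\rho(P)/\rho(Q)$. So, by Lemma \ref{start},
\begin{equation}\label{rates}
\sum_{P\supseteq Q}\rho(P)\le\rho(Q),\quad\text{with equality up to $2\eps$ if $Q$ has at most two edges.}
\end{equation}
For example, the ears through a vertex $x\notin S$ have total rate $r(x)-O(\eps)$.

\begin{defn}
The \emph{exploration} of $X$ starts with $S=S_0$ and runs in continuous time until $S=V(F)$. Each ear $P$ occurs at rate $\rho(P)$. When it occurs, its vertices are announced in order, and then its inner vertices are added to $S$. The \emph{history} consists of the set $S_0$, its labels, and the sequence of vertices of $G$ announced so far. A vertex is \emph{revealed} once it appears in the history.

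Suppose that $x_t$ has just been announced and that $x_{t+1}\notin S$. A vertex of $G$ is a \emph{candidate} if it is unrevealed and, given only the history, has positive probability of being announced next. Let $q$ be the number of unrevealed neighbours of $x_t$ in $F$. Every candidate is \emph{charged} $1/q$ \emph{at} $x_t$. We write $\ch(w)$ for the total charge on $w$.
\end{defn}

The history determines $q$, since it determines $r(x_t)$. It also determines the labels of all vertices of $S$, because each ear is the unique shortest path between its ends in $G[X]$. So the labels along an ear come for free once the ear is complete. All candidates lie in $(V\setminus K)\cup A$, a set of mass $|F|+o(1)$. The next lemma says that their average charge cannot be much less than one.

\begin{lem}\label{total}
We have $\sum_w\mu(w)\,\E\ch(w)\ge(1-O(\eps))|F|$.
\end{lem}

\begin{proof}
Let $W$ be the sum of $\mu^{S_0}$ over all possible labelled starting sets. Such a set is described by an ordered rooted forest, with at most $\eps|F|$ nodes and at most $|F|/\log^2k$ roots, together with a label and a vertex for each node. Summing over these choices gives a factor $k^2$ for each root and, by Lemma \ref{opt}(iv), a factor $O(1)$ for each other node. There are at most $4^s$ ordered forests on $s$ nodes, so $\log W\le O(\eps|F|)$.

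Let $\PP$ be the law of the complete history. We compare it with a sub-probability measure $\QQ$, defined as follows. Choose the labelled set $S_0$ with probability $\mu^{S_0}/W$. To begin an ear, let $b$ be the number of edges of $F$ leaving $S$, and choose $x_0\in S$ with probability $q/b$, where $q$ is as above. At an inner vertex $x_t$, end the ear at each neighbour in $S\setminus\{x_{t-1}\}$ with probability $1/(r(x_t)-1)$, and continue with the remaining probability $q/(r(x_t)-1)$. Whenever a new vertex is needed, choose it from the set $C$ of candidates with probability proportional to $\mu$. All these quantities are determined by the history.

An ear $P$ contributes a factor $\frac{\rho(P)}b\prod\frac{q\mu(x)}{\mu(C)}$ to $\QQ$, where the product is over the steps that reveal a new vertex $x$. Given $X$, its probability under $\PP$ is at most $\rho(P)/((1-2\eps)b)$, by \eqref{rates}. The complete history determines $X$. Moreover $X$ has probability at most $(1+o(1))\mu^{V(F)}$, since the typical copies have weight at least $1-o(1)$ and $\mu^{K\setminus A}=1+o(1)$. By Jensen's inequality,
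$$0\ge\E\log\frac{\QQ}{\PP}\ge-O(\eps|F|)-\E\sum\log\frac{\mu(C)}q\ge-O(\eps|F|)-\E\sum\Big(\frac{\mu(C)}q-1\Big).$$
The sums have $|F|-|S_0|$ terms, and $\sum\mu(C)/q=\sum_w\mu(w)\ch(w)$.
\end{proof}

\subsection{The charge on a single vertex}

We now show that an expected charge of one is essentially the most possible, and that only twins come close to it.

\begin{lem}\label{charge}
We always have $\ch(w)\le d^2$. For each $M$ there is a constant $c_M>0$, independent of $\eps$, such that the following hold for every typical $X$.
\begin{itemize}
\item[(i)] If $w\in A$, then $\E(\ch(w)\mid X)\le1+O(\eps)$.
\item[(ii)] If $w\notin K$, $|T(w)|\le M$ and $T(w)\cap S_0=\emptyset$, then $\E(\ch(w)\mid X)\le1+O_M(\eps)$.
\item[(iii)] If $w$ is as in (ii) and is not a twin, then $\E(\ch(w)\mid X)\le1-c_M+O_M(\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
A candidate has at most $d$ revealed neighbours, and is charged at most $d$ times at each. So $\ch(w)\le d^2$. By \eqref{rates}, a vertex is charged at a given $x\in S$ at rate at most $1$. For $x\notin S$, the ears that enter $x$ along a given edge charge it at $x$ at rate at most $1/(r(x)-1)$. Thus, for any neighbour $z$ of $x$ in $F$,
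\begin{equation}\label{unit}
\text{the ears that do not enter $x$ from $z$ charge $w$ at $x$ at rate at most $1$.}
\end{equation}
An unrevealed vertex $w\in A$ is therefore charged at rate at most $r(w)$, and it is revealed at rate $r(w)-O(\eps)$. This proves (i).

Now let $w$ be as in (ii), and put $T:=T(w)$. We may assume that $T\ne\emptyset$. We will use the approximate equality in \eqref{rates} for $O_M(1)$ paths at a time, over periods of bounded expected length. The resulting errors total $O_M(\eps)$, and we omit them from the calculations.

If $w$ is a candidate, then it is announced next in an exploration of some typical copy $X'$ with the same history; call $X'$ a \emph{witness}. The vertices of $S$ have the same labels in $X$ and $X'$, and Lemma \ref{start}(ii) applies to $w$ in $X'$. In particular, during an ear, $w$ can only be charged at the first vertex of the ear that lies in $T$.

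Suppose that $T\cap S\neq\emptyset$. Say that $z\in V(F)\setminus S$ \emph{fits} if $N_F(z)\cap S=T\cap S$, and either $z\notin K$ or $|T\cap S|=1$. As $S$ grows, the set of fitting vertices can only shrink. An ear \emph{kills} $w$ if no vertex fits after it.

\begin{claim}\label{kinds}
Let $a\in T\cap S$, and suppose that $w$ is charged at $x_t$ during an ear $P=x_0\ldots x_\ell$. Then some vertex fits before $P$ occurs, and one of the following holds.
\begin{itemize}
\item[(a)] $t=0$.
\item[(b)] $t\ge1$, and $x_t$ has a fitting neighbour $z\notin K$ other than $x_{t-1}$.
\item[(c)] $P$ is at distance at least three from $a$ in $G[X]$. Both $P$ and its reverse kill $w$, and the reverse does not charge $w$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{kinds}]
Take a witness $X'$, and let $z\in X$ have the label that $w$ has in $X'$. Then $z\notin S$ and $N(z)\cap S=T\cap S$. If $z\notin K$, then $z$ fits. If $z\in K$, then $z\in X'$. As $w$ lies on no $4$-cycle of $G[X']$, this forces $T\cap S=\{a\}$, and so $z$ fits unless $a\in K$ too.

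In that last case, consider the vertices outside $S\cup K$ with at least two neighbours in $S$. By the same argument, equal labels match those in $X$ with those in $X'$, preserving neighbourhoods in $S$. Also, $a$ has equally many neighbours outside $S\cup K$ in $X$ and in $X'$. In $X'$ one of them, namely $w$, has no other neighbour in $S$. So the same is true in $X$, and that vertex fits.

Now let $t\ge1$. In $G[X']$ the path $x_0\ldots x_twa$ is a shortest path. So in $G[X]$ the vertices $z$ and $a$ are at distances $t+1$ and $t+2$ from $x_0$. If $z$ is adjacent to $x_t$, then $z\notin K$, as otherwise $x_tzaw$ would be a $4$-cycle in $G[X']$. This is (b). Otherwise, the shortest path from $x_0$ to $a$ leaves $P$ at some $x_j$ with $j<t$. All of this takes place inside a tree, so
$$\operatorname{dist}(a,x_i)=|i-j|+t+2-j\ge3\qquad(0\le i\le\ell).$$
In particular $a$ and $x_t$ have no common neighbour in $X$, so $P$ and its reverse kill $w$. If the reverse charged $w$ at $x_{t'}$, then we would have $t'\ge t$ and $\operatorname{dist}(a,x_\ell)=\ell-t'+2$. But this distance is at least $\ell-t+4$.
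\end{proof}

For $z\in X\setminus K$ with a neighbour in $T$, put $j_z:=|T\cap N(z)|-1$. For $z\in K$, put $j_z:=0$. Let $\alpha_z:=j_z/(d-1)$. When $T\cap S\neq\emptyset$, let $f$ be the number of fitting vertices, let $\alpha$ be their largest value of $\alpha_z$ (or $0$ if $f=0$), and define
$$\Psi:=1-\frac{1-\alpha}{f+1}.$$
This never increases. It is zero when $f=0$, and is at least $1/2$ otherwise. We have $f\le d-2$, because a vertex of $T\cap S$ was an inner vertex of an ear. Also $f\le1$ if $|T\cap S|\ge2$.

\begin{claim}\label{potential}
When $T\cap S\ne\emptyset$, the expected future charge on $w$ is at most $\Psi$. If $w$ is not a twin, it is at most $(1-c)\Psi$, where $c=c(d,M)>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{potential}]
We may assume that $f\ge1$. Let the \emph{surplus} be the expected rate of decrease of $\Psi$ minus the rate at which $w$ is charged. We show that the surplus is nonnegative, and is at least $1/d^2$ if $w$ is not a twin. This suffices, since $\Psi$ changes only when an ear has an inner vertex within distance two of $T$, which happens at rate $O_M(1)$.

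Fix $a\in T\cap S$. Pair each ear of kind (c) with its reverse. Together they charge at most $1$, and each lowers $\Psi$ by at least $1/2$, so they make a nonnegative contribution. By \eqref{unit}, charges of kinds (a) and (b) arrive at rate at most $1+\sum_zj_z$, where the sum is over the fitting vertices.

For each fitting $z$ we choose a family $\mathcal E_z$ of ears, of total rate $d$, after any of which $z$ no longer fits. If $z\notin K$, take the ears through $z$. If $z\in K$, choose a neighbour $y\ne a$ of $z$ in $F$, so that $y\notin S\cup K$. Take the ears that begin with $az$ and those that enter $y$ from a vertex other than $z$. By Lemma \ref{start}(ii) these families are disjoint. They contain none of the paired ears, as their ears come within distance two of $a$.

If $f=1$, then every ear in $\mathcal E_z$ kills $w$, and the surplus is at least
\begin{equation}\label{f1}
d\,\frac{1+\alpha}2-1-(d-1)\alpha=\frac{(d-2)(1-\alpha)}2.
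\end{equation}
Suppose that $f\ge2$. Each ear in $\mathcal E_z$ leaves $\Psi$ at most $1-(1-\alpha)/f$, and so lowers it by at least $(1-\alpha)/(f(f+1))$. An ear that kills $w$ lowers it by a further $1-(1-\alpha)/f\ge(1+\alpha_z)/2$. If $z\notin K$, then the ears that use an edge between $z$ and $T\setminus\{a\}$ kill $w$, and they have total rate
$$2j_z-\frac{j_z(j_z-1)}{d-1}=j_z(2-\alpha_z)+\alpha_z.$$
Since $j_z\ge1$ whenever $\alpha_z>0$,
$$\big(j_z(2-\alpha_z)+\alpha_z\big)\frac{1+\alpha_z}2=j_z+j_z\frac{\alpha_z(1-\alpha_z)}2+\frac{\alpha_z(1+\alpha_z)}2\ge j_z+\alpha_z.$$
Summing over $z$ and using $f+1\le d-1$, we find that the surplus is at least
\begin{equation}\label{f2}
\sum_z\alpha_z+\frac{d(1-\alpha)}{f+1}-1\ge\Big(\sum_z\alpha_z-\alpha\Big)+\frac{1-\alpha}{d-1}.
\end{equation}

Both \eqref{f1} and \eqref{f2} are nonnegative. They are at least $1/d^2$ unless one fitting vertex $z$ has $\alpha_z=1$ and every other fitting vertex $z'$ has $\alpha_{z'}=0$. In that case $\Psi=1$ and $N_F(z)\subseteq T$. If $w$ is not a twin, there is a vertex $y\in T\setminus S$ that is neither equal nor adjacent to $z$. The ears containing both $y$ and $z$ have rate at most $2$, and at most $2/(d-1)$ if $r(y)=2$. So the ears through $y$ that avoid $z$ have rate at least $1$. Each of them kills $w$, but has so far been credited with lowering $\Psi$ by at most $1/2$. So the surplus is at least $1/2$.
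\end{proof}

It remains to consider the first ear that meets $T$. Suppose that it first enters $T$ at a vertex $a$, and put $r:=r(a)$. From $a$ it continues as a non-backtracking random walk, and its expected charge on $w$ is at most $1/(r-1)$. If $r=2$, it kills $w$, so the total charge is at most $1$.

Let $r\ge3$, and let $z_1,\ldots,z_{r-1}$ be the possible next vertices. Put $\gamma_i:=1-\alpha_{z_i}$ if $z_i\notin S$, and $\gamma_i:=1$ otherwise. We may assume that $\gamma_1\le\gamma_2\le\cdots\le\gamma_{r-1}$. If the ear moves to $z_i$, then with probability at least $1-\gamma_i$ it moves on to a vertex of $T$ and kills $w$. In any case, it leaves $\Psi\le1-\min_{j\ne i}\gamma_j/(r-1)$. So the expected value of $\Psi$ after the ear is at most
$$\frac1{r-1}\left(\gamma_1\Big(1-\frac{\gamma_2}{r-1}\Big)+\sum_{i\ge2}\gamma_i\Big(1-\frac{\gamma_1}{r-1}\Big)\right).$$
This is nondecreasing in each of $\gamma_2,\ldots,\gamma_{r-1}$, and equals $(r-2)/(r-1)$ when they are all $1$. By Claim \ref{potential} the expected total charge is at most $1$. This proves (ii).

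For (iii), let $T_2:=\{a\in T:r(a)=2\}$. Then $T_2\subseteq K$, so $|T_2|\le d$. If $T$ is first entered outside $T_2$, the calculation above bounds the expected charge by $1-c/2$. If it is first entered at a vertex of $T_2$ whose other neighbour is in $S$, there is no charge at all. It is enough to show that one of these events has probability bounded away from zero.

Suppose first that $T\ne T_2$. Some $y\in T\setminus T_2$ has $N_F(y)\not\subseteq T_2$. Otherwise every such $y$ would lie outside $K$ and have $N_F(y)=T_2$, so $y$ would be unique and $w$ would be its twin. By \eqref{rates}, the ears in which a given $a\in T_2$ precedes $y$ have rate at most $1$ if $ay\in E(F)$, and at most $1/(d-1)$ otherwise. So the ears that reach $y$ before meeting $T_2$ have rate at least $d-(d-1)-1/(d-1)\ge1/2$ if $y\notin K$, and at least $3-d/(d-1)>1/2$ if $y\in K$. The ears meeting $T$ have rate at most $dM$. So the first event has probability at least $1/(2dM)$.

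Now suppose that $T=T_2$. Join two vertices of $T$ if they are within distance $L+1$ in $G[X]$, and take a component of this auxiliary graph. By Lemma \ref{start}(ii) it lies in a ball that induces a tree. Let $a$ be a leaf, or the only vertex, of the smallest subtree containing the component. Let $y,y'$ be the neighbours of $a$ in $F$, with $y$ outside this subtree. An ear through $y$ that avoids $a$ avoids all of $T$, and while $y\notin S$ such ears have rate $d-2\ge1$. So, with probability bounded away from zero, $y$ is revealed before $T$ is entered.

From then on, consider the ears that end with $y'ay$ and contain no other vertex of $T$. If $y'\in S$ they have rate $1$. Otherwise, as $w$ is not a twin of $y'$, at most $d-2$ vertices of $T\setminus\{a\}$ are adjacent to $y'$. So by \eqref{rates} their rate is at least
$$1-\frac{d-2}{d-1}-\frac1{(d-1)^2}>0.$$
Hence the second event has probability bounded away from zero.
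\end{proof}

\begin{proof}[Proof of Proposition \ref{twins}]
By Lemma \ref{opt}(iv) and \eqref{moments}, $\E|T(w)|^2=O(1)$ for every $w\notin K$. So the vertices with $|T(w)|>M$ have expected mass $O(m/M^2)$. The vertices with a neighbour in $S_0$ have mass $O(\eps m)$. Fix $M_0\le M$, and let $\delta$ be the expected mass of the non-twins with $|T(w)|\le M_0$. Lemmas \ref{total} and \ref{charge} give
$$c_{M_0}\delta\le\big(O_M(\eps)+O(M^{-2})\big)m.$$
We may take $M$ arbitrarily large and then $\eps$ arbitrarily small, so $\delta=o(m)$ for each fixed $M_0$. The vertices with $|T(w)|>M_0$ contribute $O(m/M_0)$ to the expectation in the proposition, and $M_0$ is arbitrary.
\end{proof}

\subsection{From twins to blocks}

For $x\in X\setminus K$, let the \emph{cluster} $V_x$ be the set of twins of $x$. For $x\in K$, let $V_x:=\{x\}$. The clusters are disjoint. Each has mass $O(1)$, as it lies in the neighbourhood of a vertex. We write $x\sim x'$ for adjacency in $G[X]$, and $\bar N(x)$ for the closed neighbourhood of $x$ in $G[X]$. In this subsection, a pair $\{u,y\}$ with $u\in V_x$ and $y\notin V_x$ is \emph{wrong} if exactly one of the statements $uy\in E(G)$ and $y\in\bigcup_{x'\sim x}V_{x'}$ holds.

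\begin{lem}\label{good}
There are a typical copy $X$ and an integer $R=R(k)\to\infty$ such that all but $o(m)$ vertices $z$ of $F$ are \emph{good}, in the following sense. The ball $B_R$ of radius $R$ about $z$ in $G[X]$ induces a tree, the wrong pairs meeting its clusters have weight $o(1)$, and every $x\in B_R$ satisfies $\mu(V_x)=1+o(1)$ and
\begin{equation}\label{close}
\sum_{y,y'\in V_x}\mu(y)\mu(y')D(y,y')=o(1).
\end{equation}
\end{lem}

\begin{proof}
We first show that the wrong pairs have expected weight $o(m)$. Let $\{u,y\}$ be wrong, with $u\in V_x$. If $\{x,y\}$ is wrong too, then $y$ is a non-twin with $x\in T(y)$. Such pairs have expected weight $o(m)$ by Proposition \ref{twins}.

Otherwise $y$ splits $\{x,u\}$. Then $X':=X-x+u$ is a typical copy and $y\notin X\cup X'$. The vertex $y$ cannot be a twin of some $z$ in $X$ and of some $z'$ in $X'$. Indeed, $z$ and $z'$ would be distinct vertices of $X-x$, split by no vertex of $X$ other than $x$, contrary to Lemma \ref{split}. As $\mu^X\mu(u)=\mu^{X'}\mu(x)$, we may assume at the cost of a factor two that $y$ is not a twin in $X$. Given $X$ and $y$, the possible vertices $u$ have mass at most $\mu(N(y))+\sum_{x\in T(y)}\mu(V_x)=O(1+|T(y)|)$. So Proposition \ref{twins} applies again.

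Fix $X$ for which the wrong pairs have weight $o(m)$ and the non-twins have mass $o(m)$. For all but $o(m)$ vertices $x\in X$, the wrong pairs meeting $V_x$ have weight $o(1)$. By Lemma \ref{split}, a copy with two vertices in $V_x$ either contains such a pair or lies inside $V_x$. These copies therefore contribute $o(1)$ to $D(\emptyset)$, and \eqref{close} follows from \eqref{moments} and the Cauchy--Schwarz inequality. Applying $t\le1+t(t-1)$ to the number of vertices that a copy has in $V_x$, we get $\sum_{y\in V_x}\mu(y)D(y)\le1+o(1)$. So $\mu(V_x)\le1+o(1)$.

The $m$ clusters outside $K$ have bounded masses with sum $m-o(m)$, so all but $o(m)$ of them have mass $1+o(1)$. For any fixed $R$, the proof of Lemma \ref{start} shows that all but $o(m)$ vertices of $F$ have an acyclic ball of radius $R$. As $G[X]$ has bounded degree, the lemma follows if $R$ tends to infinity slowly enough.
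\end{proof}

Fix this copy $X$. Near a good vertex, the approximate structure is in fact exact.

\begin{lem}\label{exact}
Every good vertex $z$ has mass $1+o(1)$ and has exactly $d$ neighbours in $G$.
\end{lem}

\begin{proof}
Write $B_i$ for the ball of radius $i$ about $z$ in $G[X]$. Let $u$ be any vertex of $G$, and let $Y$ be a copy containing $u$. Call $x\in B_R$ \emph{occupied} if $Y-u$ meets $V_x$, and \emph{vacant} otherwise. Say that $Y$ is \emph{tidy at $u$} if:
\begin{itemize}
\item[(T1)] $Y-u$ contains no wrong pair that meets a cluster of $B_R$;
\item[(T2)] $Y-u$ has at most one vertex in each cluster of $B_R$, called its \emph{representative};
\item[(T3)] for each edge inside $B_{12}$, both components left by deleting that edge from $B_{R-1}$ contain an occupied vertex.
\end{itemize}
The untidy copies contribute $o(1)$ to $D(u)$. For (T1) and (T3) this follows from Lemma \ref{spread}, since the clusters of a component in (T3) have total mass tending to infinity. If (T1) holds but (T2) fails, then by Lemma \ref{split} some cluster contains at least $\log^2k$ vertices of $Y$, and \eqref{moments} applies.

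Let $Y$ be tidy. The representative of an occupied $x\in B_{R-1}$ has $d$ neighbours in $Y$. So $x$ has at most one vacant neighbour, and its representative is adjacent to $u$ precisely when it has one. Two vacant vertices of $B_{11}$ cannot be adjacent. If they were, then by (T3) each of the $2d-2$ branches leaving them would supply a neighbour of $u$, and $2d-2>d$. It follows that $B_{10}$ contains at most one vacant vertex, since the representatives around it account for all neighbours of $u$ in $Y$.

Let $\pi_x(u)$ be the contribution to $D(u)$ of the tidy copies in which $x$ is vacant. Let $p_a(u):=\mu(N(u)\cap V_a)/\mu(V_a)$. By \eqref{close} and Lemma \ref{opt}(iii), each cluster $V_a$ of $B_R$ has a subset $V_a^\circ$ of mass $1+o(1)$ on which $D(y,y')=o(1)$. By Lemma \ref{opt}(iii) again, $D(u,y)$ varies by $o(1)$ as $y$ ranges over $V_a^\circ$. For $a\in B_9$, sum $\mu(y)D(u,y)$ first over $y\in V_a$ and then over $y\in N(u)\cap V_a$, using \eqref{moments} to discard the untidy copies. This gives
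\begin{equation}\label{uniform}
D(u,y)=1-\pi_a(u)+o(1)\quad(y\in V_a^\circ),\qquad\sum_{x\sim a}\pi_x(u)=p_a(u)(1-\pi_a(u))+o(1).
\end{equation}

\begin{claim}\label{zeroone}
For all $u\in V$ and $x\in B_6$, either $\pi_x(u)=o(1)$ or $\pi_x(u)=1+o(1)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{zeroone}]
We drop $u$ from the notation. Let $\xi\in\{0,1\}^{B_9}$ have independent coordinates with means $p_a$, and define $E_x$ for $x\in B_8$ as in \eqref{Ej}. Vectors in different sets $E_x$ differ in at least two coordinates. Suppose that $x$ is vacant, and fix the representatives of $B_9\setminus\{x\}$. Together with $u$ they form a set of size $|B_9|$, and the rest of the copy avoids the clusters of $B_9$, which have mass $|B_9|+o(1)$. So Lemma \ref{spread} gives
$$\pi_x\le\PP(E_x)+o(1).$$
For $a\in B_7$, the events $E_x$ with $x\sim a$ are disjoint subsets of $\{\xi_a=1\}\setminus E_a$. Hence, up to errors $o(1)$,
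$$\sum_{x\sim a}\pi_x\le\sum_{x\sim a}\PP(E_x)\le\PP(\xi_a=1,\ \xi\notin E_a)=p_a(1-\PP(E_a))\le p_a(1-\pi_a).$$
By \eqref{uniform}, all of these are equalities up to $o(1)$. So $\pi_x=\PP(E_x)+o(1)$ for $x\sim a$, and the probability that $\xi_a=1$ while $\xi$ lies in none of the sets $E_x$ is $o(1)$.

Now fix $x\in B_6$, and pass from $\xi$ to an independent copy $\xi'$ one coordinate at a time. If $\xi\in E_x$ and $\xi'\notin E_x$, then the first vector to leave $E_x$ lies in no $E_{x'}$, and has a $1$ at some neighbour of $x$. There are boundedly many coordinates, so $\PP(E_x)(1-\PP(E_x))=o(1)$.
\end{proof}

For $x\in B_6$, let $U_x:=\{u\in V:\pi_x(u)>2/3\}$. These sets are disjoint, and $V_x^\circ\subseteq U_x$ by \eqref{uniform}. The second part of \eqref{uniform} shows that for $a\in B_5$ and $u\notin U_a$,
\begin{equation}\label{majority}
p_a(u)=1+o(1)\ \text{ if }u\in\textstyle\bigcup_{x\sim a}U_x,\qquad p_a(u)=o(1)\ \text{ otherwise.}
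\end{equation}
Let $x\in B_1$ and $u\in U_x$. The copies counted by $\pi_x(u)$ avoid, apart from $u$, both $V_x$ and the set $N'$ of neighbours of $u$ outside the clusters of $\bar N(x)$. By Lemma \ref{spread}, $\mu(N')=o(1)$. So if we regard $u$ as a member of $V_x$ (and of no other cluster), its wrong partners have mass $o(1)$.

Let $y\notin U_x$. We claim that
\begin{equation}\label{module}
uy\in E(G)\quad\text{if and only if}\quad y\in\textstyle\bigcup_{x'\sim x}U_{x'}.
\end{equation}
Comparing $u$ and $y$ with a vertex of $V_x^\circ$, we see from \eqref{uniform} and Lemma \ref{opt}(iii) that $D(u,y)=1+o(1)$. Regard $u$ as a member of $V_x$. As before, the copies that are untidy at $y$ contribute $o(1)$ to $D(u,y)$. So do the copies in which, for some $b\in B_3\setminus\{x\}$ with $y\notin U_b$, the adjacency of $y$ to the representative of $b$ is the rare one in \eqref{majority}. Choose a copy containing $u$ and $y$ that has neither defect.

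In this copy $u$ represents $x$, so $uy$ is an edge precisely when some $x'\sim x$ is vacant. Given $x'\sim x$, choose two further neighbours $b,b'$ of $x'$, so that $\bar N(b)\cap\bar N(b')=\{x'\}$. If $x'$ is vacant, then $y$ is adjacent to the representatives of $b$ and $b'$, and \eqref{majority} forces $y\in U_{x'}$. Conversely, let $y\in U_{x'}$. Then $b$ is vacant or its representative is adjacent to $y$, so $\bar N(b)$ contains a vacant vertex. The same is true of $\bar N(b')$. As $B_{10}$ has at most one vacant vertex, $x'$ is vacant. This proves \eqref{module}.

By \eqref{module}, no vertex of $G$ splits $U_x$, and $U_x$ lies in the neighbourhood of a vertex. By Lemma \ref{split}, a copy with two vertices in $U_x$ lies inside $U_x$. So two distinct vertices $u,u'\in U_x$ would have $D(u,u')\le e^{-k+O(1)}$, contrary to Lemma \ref{opt}(ii). Thus $|U_x|=1$. The vertex $x$ is adjacent to all of $V_a$ for every $a\sim x$, so \eqref{majority} gives $x\in U_x$. Hence $U_x=\{x\}$ for all $x\in B_1$. Now \eqref{module} shows that $z$ has exactly $d$ neighbours, and $V_z^\circ=\{z\}$ shows that $\mu(z)=1+o(1)$.
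\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The core $F$ has bounded degree and average degree at least $2.4$. So its good vertices span a subgraph of $F$ with average degree at least $2.3$. By Lemma \ref{large}, this has a component $B$ with more than $\log^2k$ vertices. By Lemma \ref{exact}, $\mu(B)\ge\frac12\log^2k$, and a copy that contains a vertex of $B$ contains all its neighbours. So $B$ is a block, and therefore $B\subseteq K$. But no edge of $F$ lies inside $K$. This contradiction shows that $m=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{stab}}\label{sec:main}

We combine Lemma \ref{near} and Theorem \ref{local} by a continuity argument. This way of passing from local to global stability is in the spirit of \cite{ny,lpss}.

\begin{lem}\label{global}
Every weighting $\mu_0$ with $\lambda(\mu_0)\ge1$ satisfies $\Delta(\mu_0)<k^{-40}$ and $\lambda(\mu_0)\ge\lambda^*/2$.
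\end{lem}

\begin{proof}
We first show that $\lambda(\mu_0)\ge(1-\eta)\lambda^*$ implies $\Delta(\mu_0)<k^{-40}$. Suppose not, and let $\mu$ maximise $\Lambda$ on the compact set of weightings with $\Delta\ge k^{-40}$. Then
$$\lambda(\mu)/\lambda^*\ge1-\eta-\eta k^2\ge1-k^{-47}.$$
If $\Delta(\mu)>k^{-40}$, then $\mu$ is a local maximum of $\Lambda$. Theorem \ref{local} then gives $\Delta(\mu)=O(k^{-93})$, a contradiction. If $\Delta(\mu)=k^{-40}$, then Lemma \ref{near} and \eqref{taylor} give
$$\lambda(\mu)\le1-k^{-45}+k(2/k)^k\lambda^*<(1-k^{-47})\lambda^*,$$
again a contradiction.

In particular, Lemma \ref{near} applies to a weighting that attains $\lambda^*$, and gives $\lambda^*\le1+k(2/k)^k\lambda^*$. So $(1-\eta)\lambda^*\le1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Give every vertex mass $k/n$. Then $\lambda(\mu)=(k/n)^kc(H,G)\ge1$, so $\Delta(\mu)<k^{-40}$ by Lemma \ref{global}. A partition attaining $\Delta(\mu)$ has the required properties.
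\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. If $n<k$ there are no copies, and equality holds only for $n=1$. Let $n\ge k$, and suppose that $c(H,G)\ge(n^k-n)/(k^k-k)$. This is at least $(n/k)^k$, so by Lemma \ref{global} we may apply Lemma \ref{near} to the uniform weighting. We obtain a partition into nonempty parts with
$$c(H,G)\le\prod_i|V_i|+\sum_ic(H,G[V_i]),$$
where the inequality is strict if there is a wrong pair. By induction and \eqref{taylor}, the right side is at most
$$\Big(\frac nk\Big)^k\Big(1-\frac\sigma4+\frac{k+k^2\sigma}{k^k-k}\Big)-\frac n{k^k-k}\le\frac{n^k-n}{k^k-k}.$$
So equality holds throughout. There are no wrong pairs, all parts have size $n/k$, and by induction each part induces $H^{(t-1)}$, where $n=k^t$. Thus $G\cong H^{(t)}$. Conversely, $H^{(t)}$ has at least $(n^k-n)/(k^k-k)$ copies, and so attains the bound.
\end{proof}

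\section{Conclusion}\label{sec:end}

We have shown that large connected regular graphs of any fixed degree behave like long cycles in the inducibility problem, provided that their short cycles are far apart. We have not computed $k_0$, and our argument says nothing about short cycles, for which Conjecture \ref{pg} is still open in general.

Most of the proof looks only at balls of constant or slowly growing radius. The radius $10\log\log k$ is used through Lemma \ref{large}. Among other things, that lemma lets us pay a factor $k^2$ for each component of the core. We expect that constant girth is enough.

\begin{conj}
For every $d\ge3$ there exists $g_0$ such that every connected $d$-regular graph with $k$ vertices and girth at least $g_0$ has inducibility $k!/(k^k-k)$.
\end{conj}

Theorem \ref{stab} applies only to graphs with at least $(n/k)^k$ copies. When $n$ is small and not divisible by $k$, blow-ups have fewer copies than this.

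\begin{ques}
Let $H$ be as in Theorem \ref{main}. Is it true for every $n\ge k$ that each $n$-vertex graph maximising $c(H,G)$ is a blow-up of $H$ whose cluster sizes differ by at most one?
\end{ques}

There is only one connected $2$-regular graph of each order, but there are many cubic ones. Our exploration relies on knowing $H$, and so does not bound the number of copies of all of them together. The natural analogue of the theorem of Morrison and Scott is therefore open.

\begin{ques}
Fix $d\ge3$ and a large constant $g_0$. Does every $n$-vertex graph have $O(3^{n/3})$ connected $d$-regular induced subgraphs of girth at least $g_0$?
\end{ques}

\end{document}
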